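\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Creating cycles in biased orientation games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the $b$-biased cycle game, Maker and Breaker alternately direct edges of $K_n$, Maker one edge at a time and Breaker up to $b$. Maker's goal is a directed cycle. Ben-Eliezer, Krivelevich and Sudakov proved that she wins for $b\le n/2-2$. We show that she wins for $b\le(\sqrt{3/8}-o(1))n$, where $\sqrt{3/8}=0.612\ldots$.

We also extend their theorem to arbitrary boards and to long cycles. Maker wins on every graph with $n$ vertices and more than $(b+1)(n-1)$ edges, which is tight up to an additive term depending only on $b$. On $K_n$ she can force cycles of all lengths from $3$ to $n-\sqrt{2bn}$.
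\end{abstract}

\section{Introduction}

An {\em orientation game} is played by Maker and Breaker on the edges of a graph, which is $K_n$ unless we say otherwise. In a round of the {\em $b$-biased} game, Maker directs one undirected edge, and Breaker answers by directing at least one and at most $b$ undirected edges. Play stops when all edges have been directed. Maker wins if the resulting oriented graph has a prescribed property, and the edges of both players count towards it. We consider two such properties.

\paragraph{Creating a cycle.}
Here Maker wants a directed cycle of any length. Let $t(n)$ be the largest bias against which she wins on $K_n$. Following unpublished work of Alon, Bollob\'as and Szab\'o~\cite{BS} showed that $t(n)\ge\lfloor(2-\sqrt3)n\rfloor$. Ben-Eliezer, Krivelevich and Sudakov~\cite{BKS} proved that Maker wins for $b\le n/2-2$, by extending a longest directed path in every round. Later progress has been on Breaker's side. Clemens and Liebenau~\cite{CL} proved that $t(n)\le 5n/6+O(1)$, and Liebenau, Saffidine and Yang~\cite{LSY} improved this to $0.7841n+O(1)$. The latter paper records the strategy of~\cite{BKS} as the best one known for Maker.

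The value $n/2$ is a natural barrier. Above it the game may be over in fewer than $n-1$ rounds, before Maker's path has had time to cover all the vertices. It is also asymptotically the threshold of the undirected Maker-Breaker cycle game~\cite{BP}.

\paragraph{Creating a long cycle.}
Here Maker wants a directed cycle of length at least $k$. On $K_n$ this is equivalent to asking for length exactly $k$. For fixed $k$, the argument of~\cite[Section 5]{BKS} gives her a win up to a bias of about $n/(2k)$.

\paragraph{Our results.}
Our main theorem shows that Maker can go well past $n/2$.

\begin{thm}[The cycle game]\label{thm:cycle}
For every $\eps>0$ and all sufficiently large $n$, if
$$b\le\left(\sqrt{3/8}-\eps\right)n,$$
then Maker can force a directed cycle in the $b$-biased orientation game on $K_n$.
\end{thm}

We do not determine $t(n)$ asymptotically, and that problem remains open.

Our second theorem extends the result of~\cite{BKS} to every board and every cycle length.

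\begin{thm}[The long cycle game]\label{thm:long}
Let $b\ge1$ and $3\le k\le n$, and let $G$ be a graph on $n$ vertices with
$$e(G)>b(n-1)+\sum_{i=1}^{k-2}(n-i).$$
Then Maker can force a directed cycle of length at least $k$ in the $b$-biased orientation game on $G$.
\end{thm}

For $k=3$ the condition is $e(G)>(b+1)(n-1)$. We will see that for every $n\ge b+2$, Breaker wins on some graph with $n$ vertices and $(b+1)(n-1)-b(b+1)$ edges. For $b=1$ and $k=3$, the exact number of edges needed was found in~\cite{BS}. On the complete graph we obtain the following.

\begin{cor}\label{cor:all}
In the $b$-biased orientation game on $K_n$, Maker can ensure that the final tournament contains a directed cycle of every length $k$ with $3\le k\le n+1-\sqrt{2bn}$.
\end{cor}

In particular, against bias $(1/2-\eps)n$ she gets all lengths up to $\eps n$ simultaneously. Since these results are wins for Maker, they also hold under the strict rules of~\cite{BS}, where Breaker must direct exactly $b$ edges per round.

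\section{Preliminaries}

Until Section~\ref{sec:long} the board is $K_n$, with vertex set $V$. We write $m=b+1$ for the largest number of edges that can be directed in one round, and we assume that $m\le n$.

A {\em position} is the oriented graph formed by the directed edges at the start of the game or at the end of a round. An edge is {\em free} if it has not been directed. We write $x\to y$ if $xy$ is directed from $x$ to $y$. The out-neighborhood and in-neighborhood of $v$ are $N^+(v)$ and $N^-(v)$, their sizes are $d^+(v)$ and $d^-(v)$, and $N^\pm[v]=N^\pm(v)\cup\{v\}$. The maximum out-degree and in-degree are $\Delta^+$ and $\Delta^-$.

A position is {\em safe} if, starting from it with Maker to move, Breaker can force the final tournament to be acyclic. The game is finite and has perfect information, so either Maker has a winning strategy or the empty position is safe. Every move of Maker in a safe position can be completed to a round that ends in a safe position. We call such a round a {\em safe round}. Reversing all edges preserves safety, so every statement about out-neighborhoods in safe positions has a counterpart for in-neighborhoods.

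The next lemma is the familiar fact that Breaker has to answer all immediate threats (see, e.g.,~\cite{CL}).

\begin{lem}\label{lem:order}
In a safe position the relation $\to$ is a strict partial order. Moreover, let $uv$ be a free edge and let $R=N^-[u]\times N^+[v]$. After a safe round in which Maker directs $u\to v$, we have $x\to y$ for all $(x,y)\in R$. In particular, at most $m$ pairs $(x,y)\in R$ satisfy $x\not\to y$ before the round.
\end{lem}
\begin{proof}
Suppose that $x\to y\to w$. If $w\to x$ then there is a cycle, and if $wx$ is free then Maker can create one. Hence $x\to w$. The remaining assertions follow from transitivity of the position after the round.
\end{proof}

Consequently, in a safe position $x\to y$ implies $d^+(x)>d^+(y)$, and every set $N^-[v]$ contains a vertex of in-degree zero. A {\em chain} is a set of vertices that spans no free edge.

\section{The cycle game}\label{sec:cycle}

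This section contains the proof of Theorem~\ref{thm:cycle}. Maker plays in two stages. In the first she extends long paths, as in~\cite{BKS}, but she always does so at an end where Breaker's answer is nearly as expensive as possible. This keeps all in-degrees and out-degrees below roughly $b$. At the end of the stage there are two disjoint sets $A$ and $B$, each of size at least roughly $n-b$. In the second stage Maker can attack a subset of $A$ with too few out-edges, or a subset of $B$ with too few in-edges. We show that Breaker has not had enough time to prepare for both attacks.

A single edge may help Breaker against both of them. To control this double counting we first describe the structure of safe positions.

\paragraph{Safe positions.}
We begin by showing that out-neighborhoods are nearly nested.

\begin{lem}\label{lem:nested}
In a safe position, for every vertex $s$ and every $\rho\ge0$,
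$$\sum_{x:\ d^+(x)\le d^+(s)+\rho}|N^+(x)\setminus N^+(s)|\le\rho n+n^{3/2}.$$
\end{lem}
\begin{proof}
Let $w_x=|N^+(x)\setminus N^+(s)|$ and $w'_x=|N^+(s)\setminus N^+(x)|$. The sum $\sum_{x\in V}w_xw'_x$ counts the triples $(x,y,y')$ with
$$x\to y,\qquad s\to y',\qquad s\not\to y,\qquad x\not\to y'.$$
In such a triple $ys$ is a free edge, since $y=s$ or $y\to s$ would give $x\to y'$. By Lemma~\ref{lem:order}, applied to the move $y\to s$, each $y$ occurs with at most $m$ pairs $(x,y')$. Thus $\sum_x w_xw'_x\le mn\le n^2$, and the Cauchy--Schwarz inequality gives $\sum_x\sqrt{w_xw'_x}\le n^{3/2}$.

If $d^+(x)\le d^+(s)+\rho$ then $w_x\le w'_x+\rho$, and so $w_x\le\rho+\min\{w_x,w'_x\}\le\rho+\sqrt{w_xw'_x}$. Summing over these $x$ proves the lemma.
\end{proof}

Fishburn~\cite{Fishburn} showed that a finite partial order can be represented by intervals if it has no induced pair of disjoint edges. The following is an approximate version for safe positions.

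\begin{lem}\label{lem:intervals}
For every safe position there are real intervals $I_v=[\ell(v),r(v)]$, $v\in V$, with $2n$ distinct endpoints, such that the following holds. Write $x\prec y$ if $r(x)<\ell(y)$. Then the relations $\to$ and $\prec$ differ on at most $2n^{7/4}$ ordered pairs.
\end{lem}
\begin{proof}
Let $r:V\to\{1,\ldots,n\}$ number the vertices in order of nonincreasing out-degree, and let $\ell(v)=d^-(v)+r(v)/(n+1)$. Every in-neighbor of $v$ has larger out-degree than $v$, so $r(v)\ge d^-(v)+1>\ell(v)$. The endpoints are clearly distinct.

The set $S_y=\{x:x\prec y\}$ consists of the first $d^-(y)$ vertices. We may therefore define
$$k_y=|S_y\setminus N^-(y)|=|N^-(y)\setminus S_y|.$$
If $s\in S_y\setminus N^-(y)$ and $x\in N^-(y)\setminus S_y$, then $d^+(x)\le d^+(s)$ and $y\in N^+(x)\setminus N^+(s)$. By Lemma~\ref{lem:nested} with $\rho=0$,
$$\sum_y k_y^2\le\sum_s\ \sum_{x:\ d^+(x)\le d^+(s)}|N^+(x)\setminus N^+(s)|\le n^{5/2}.$$
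The two relations differ on $2\sum_yk_y$ pairs, which is at most $2n^{7/4}$ by Cauchy--Schwarz.
\end{proof}

\paragraph{The first stage.}
Fix $0<\delta<1$. Asymptotic notation refers to $n\to\infty$ with $\delta$ fixed. Suppose that the empty position is safe, and let Breaker play so that every round is safe.

Maker keeps two vertices $s$ and $z$, initially arbitrary, and a set $C$, initially empty. In every position she performs the following steps.
\begin{enumerate}
\item If $d^+(s)<\Delta^+-\delta^2n$, she replaces $s$ by a vertex of out-degree $\Delta^+$. We call this a {\em restart} of $s$. Otherwise she replaces $s$ by a vertex of in-degree zero in $N^-[s]$. She updates $z$ in the same way, with all directions reversed. Afterwards
\begin{equation}\label{eq:ends}
d^-(s)=d^+(z)=0,\qquad d^+(s)\ge\Delta^+-\delta^2n,\qquad d^-(z)\ge\Delta^--\delta^2n.
\end{equation}
\item She chooses a vertex $x\notin C\cup N^+[s]\cup N^-[z]$ with $d^+(x)\le\delta n$ and $d^-(x)\le\delta n$. If there is none, the stage ends.
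\item If $\Delta^+\ge\Delta^-$, she directs $x\to s$ and makes $x$ the new $s$. Otherwise she directs $z\to x$ and makes $x$ the new $z$. In both cases she adds $x$ to $C$.
\end{enumerate}
By~\eqref{eq:ends} and the choice of $x$, the edges $xs$ and $xz$ are free, so the move in Step~3 is legal. In particular, if no free edge remains then the stage ends in Step~2.

\begin{prop}\label{prop:first}
Let $n$ be sufficiently large. Consider the position at the end of the first stage, together with the intervals given by Lemma~\ref{lem:intervals}. Put
$$U=N^+[s],\qquad D=N^-[z],\qquad A=V\setminus(U\cup C),\qquad B=U\setminus(D\cup C).$$
Then $A,B,C$ are pairwise disjoint, and the following hold.
\begin{enumerate}
\item[(a)] At most $m|C|$ edges are directed.
\item[(b)] Every real number lies in $o(n)$ of the intervals $I_v$, $v\in C$, and $C$ spans $o(n^2)$ free edges.
\item[(c)] $|U|\ge n-|A|-6\delta n$ and $|D|\ge n-|B|-6\delta n$.
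\item[(d)] $|A|,|B|\ge n-m-9\delta n$.
\end{enumerate}
\end{prop}
\begin{proof}
Disjointness is immediate, and (a) holds because the stage lasts $|C|$ rounds.

For (b), note that the value of $d^+(s)$, measured after Step~1, never decreases from one position to the next. A restart raises it by more than $\delta^2n$, so $s$ is restarted at most $\delta^{-2}$ times. Between restarts, each new value of $s$ is an in-neighbor of the previous one, and so these values form a chain. The same applies to $z$. Hence $C$ is covered by at most $2\delta^{-2}+2$ chains.

Suppose that $\sigma$ vertices of one chain have intervals with a common point. No two of them are related by $\prec$, so $\binom{\sigma}{2}\le2n^{7/4}$ and $\sigma=O(n^{7/8})$. This proves the first half of (b). When two intervals meet, one of them contains the left endpoint of the other. Thus all but $o(n^2)$ pairs in $C$ are related by $\prec$, and the second half follows from Lemma~\ref{lem:intervals}.

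For (c), Lemma~\ref{lem:nested} and~\eqref{eq:ends} show that at most $\delta^2n^2+n^{3/2}$ directed edges have their head outside $U$. Hence at most $2\delta n$ vertices outside $U$ have in-degree greater than $\delta n$. By (b) we also get $\binom{|C\setminus U|}{2}\le\delta^2n^2+o(n^2)$, so $|C\setminus U|\le2\delta n$. Symmetrically, at most $2\delta n$ vertices outside $D$ have out-degree greater than $\delta n$, and $|C\setminus D|\le2\delta n$.

Since the stage has ended, every vertex of $M=V\setminus(U\cup D\cup C)$ has in-degree or out-degree greater than $\delta n$. Therefore $|M|\le4\delta n$. Now (c) follows from
$$V\setminus U=A\cup(C\setminus U),\qquad V\setminus D=B\cup(C\setminus D)\cup M.$$

For (d), we claim that after every round of the stage
\begin{equation}\label{eq:degrees}
\Delta^+,\Delta^-\le m+2\delta n+1.
\end{equation}
By symmetry, consider a round at whose start $\Delta:=\Delta^+\ge\Delta^-$, so that Maker directs $x\to s$. By Lemma~\ref{lem:order}, at least $d^+(s)-d^+(x)\ge\Delta-2\delta n$ edges are directed out of $x$ in this round. At most $m-\Delta+2\delta n$ other edges are directed in it. A vertex $v\ne x$ therefore receives at most $m-\Delta+2\delta n+1$ new edges, and both of its degrees were at most $\Delta$ before the round. The degrees of $x$ after the round are at most $\delta n+m$. This proves~\eqref{eq:degrees}. It follows that $|U|,|D|\le m+3\delta n$, and together with (c) this gives (d).
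\end{proof}

\paragraph{The second stage.}
The next lemma describes Maker's attack on a set $J$. She wins from any position in which its inequality fails.

\begin{lem}\label{lem:attack}
In a safe position, let $s$ be any vertex, let $W=N^+[s]$, and let $J\subseteq V\setminus W$. Then at most $m|J|$ free edges have one end in $J$ and the other in $J\cup W$. Consequently,
\begin{equation}\label{eq:attack}
\sum_{x\in J}d^+(x)\ge\binom{|J|}{2}+|J|\,(|W|-m).
\end{equation}
\end{lem}
\begin{proof}
By transitivity no edge is directed from $W$ to $J$, so~\eqref{eq:attack} follows from the first assertion. We prove that assertion by induction on $|J|$, for all safe positions and all $s$ at once. It is trivial for $J=\emptyset$, so let $J\neq\emptyset$, and let $F$ be the set of free edges in question.

For $x\in J$, the number of free edges between $x$ and $W$ is $c(x)=|W\setminus N^+(x)|$. Let $c=\max_{x\in J}c(x)$. If $x,x'\in J$ and $x\to x'$, then $c(x')\ge c(x)$. We can therefore choose $x\in J$ with $c(x)=c$ and with no out-neighbor in $J$.

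If $xs$ is free, play a safe round in which Maker directs $x\to s$. Otherwise $x\to s$ already, and we leave the position unchanged. In both cases we obtain a safe position with at most $m$ newly directed edges, in which $x\to w$ for all $w\in W$. In this position define
$$W'=N^+[x],\qquad Y=J\cap N^+(x),\qquad J'=J\setminus(Y\cup\{x\}).$$
The edges from $x$ to $Y$ are all new, and so are $c$ of the edges from $x$ to $W$. Hence $c+|Y|\le m$.

The sets $J'$ and $W'$ are disjoint, and $J\cup W\subseteq J'\cup W'$. By induction, at most $m|J'|$ edges of $F$ are still free and meet $J'$. Any other edge of $F$ that is still free joins $Y$ to $Y\cup W$, and there are at most $|Y|(|Y|+c)\le m|Y|$ such edges. Altogether,
$$|F|\le m+m|J'|+m|Y|=m|J|,$$
as required.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:cycle}.}
We may assume that $\eps<1/2$. Let $\delta=\eps/10$, let $n$ be large, and suppose for a contradiction that the empty position is safe. Play the first stage, and take the sets and intervals of Proposition~\ref{prop:first}. Define
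$$\gamma=\frac mn+9\delta,\qquad \eta=1-\gamma,\qquad\theta=1-2\eta,$$
and write $|A|=\alpha n$, $|B|=\beta n$ and $|C|=\tau n$. By our assumption on $b$,
\begin{equation}\label{eq:gamma}
\gamma\le\sqrt{3/8}-\eps/10+1/n,
\end{equation}
and in particular $\eta>0$. By part (d) we have $\alpha,\beta\ge\eta$. Since $\alpha+\beta+\tau\le1$, we also have $(\alpha-\eta)+(\beta-\eta)\le\theta-\tau$. Therefore
\begin{equation}\label{eq:slack}
\tau\le\theta\qquad\text{and}\qquad(\alpha-\eta)^2+(\beta-\eta)^2\le(\theta-\tau)^2.
\end{equation}

For a real number $p$ that is not an endpoint of any interval, let
$$A_0=\{x\in A:r(x)<p\},\qquad B_0=\{y\in B:\ell(y)>p\}.$$
As $p$ increases, $|A_0|-|B_0|$ goes from $-|B|$ to $|A|$ in steps of one, because the endpoints are distinct. Fix $p$ with $|A_0|=|B_0|$, and write $hn$ for this common size. Let $J=A\setminus A_0$ and $K=B\setminus B_0$. We count two disjoint classes of directed edges.

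The first class consists of the directed edges inside $A_0\cup B_0\cup C$. By part (b), the set $C$ spans $(\tau^2/2-o(1))n^2$ of them. We have $x\prec y$ for all $x\in A_0$ and $y\in B_0$. Again by (b), all but $o(n)$ vertices $v\in C$ have $I_v$ entirely on one side of $p$. If it is on the left then $v\prec y$ for all $y\in B_0$, and if it is on the right then $x\prec v$ for all $x\in A_0$. By Lemma~\ref{lem:intervals}, the first class has size at least
\begin{equation}\label{eq:class1}
\left(\frac{\tau^2}{2}+h^2+\tau h-o(1)\right)n^2.
\end{equation}

The second class consists of the edges with tail in $J$ or head in $K$. The set $J$ is disjoint from $U=N^+[s]$, and part (c) gives $|U|-m\ge(\eta-\alpha)n$. By Lemma~\ref{lem:attack}, the number of edges with tail in $J$ is at least
$$\left(\frac{(\alpha-h)^2}{2}+(\alpha-h)(\eta-\alpha)-o(1)\right)n^2
=\left(\frac{(\eta-h)^2-(\alpha-\eta)^2}{2}-o(1)\right)n^2.$$
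The same argument with directions reversed, applied to $K$ and $D=N^-[z]$, gives this bound with $\beta$ in place of $\alpha$ for the edges with head in $K$. If $x\in J$ and $y\in K$, then $r(x)>p>\ell(y)$, so $x\not\prec y$. Hence only $o(n^2)$ edges have been counted twice. By~\eqref{eq:slack}, the second class has size at least
\begin{equation}\label{eq:class2}
\left((\eta-h)^2-\frac{(\theta-\tau)^2}{2}-o(1)\right)n^2.
\end{equation}

By part (a), the sum of~\eqref{eq:class1} and~\eqref{eq:class2} is at most $\gamma\tau n^2$. As $\gamma-\theta=\eta$, this inequality rearranges to
\begin{equation}\label{eq:main}
\frac{\theta^2}{2}\ge h^2+(\eta-h)^2-\tau(\eta-h)-o(1).
\end{equation}
If $h>\eta$, the right-hand side is at least $\eta^2-o(1)$. Otherwise let $g=\eta-h\ge0$. Using $\tau\le\theta$ and $2\eta+\theta=1$, we get
$$h^2+g^2-\tau g\ \ge\ (\eta-g)^2+g^2-\theta g\ =\ \eta^2-g+2g^2\ \ge\ \eta^2-\frac18 .$$
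In both cases $\theta^2/2-\eta^2\ge-1/8-o(1)$. Finally,
$$\frac{\theta^2}{2}-\eta^2=\frac{(2\gamma-1)^2}{2}-(1-\gamma)^2=\gamma^2-\frac12 .$$
Thus $\gamma^2\ge3/8-o(1)$, which contradicts~\eqref{eq:gamma} for large $n$. The empty position is therefore not safe, and Maker has a winning strategy. \qed

\section{The long cycle game}\label{sec:long}

We now let the board be an arbitrary graph $G$ on $n$ vertices. We first give the example showing that Theorem~\ref{thm:long} is nearly tight for $k=3$, and then prove the theorem.

\paragraph{Breaker's strategy.}
Let $G$ be the complete bipartite graph with parts $X$ and $Y$, where $|X|=b+1$ and $|Y|=n-b-1$. It has $(b+1)(n-1)-b(b+1)$ edges. When Maker directs an edge at a vertex $y\in Y$, Breaker directs the other $b$ edges at $y$ so that $y$ becomes a source or a sink. Every cycle of $G$ meets $Y$, so no directed cycle appears.

\paragraph{Maker's strategy.}
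Maker runs a depth first search. This is a standard way of finding long paths in random graphs (see, e.g.,~\cite{KS}), and our count of the edges that the search leaves free is similar to that of Riordan~\cite{Riordan}.

Each vertex is unvisited, on the stack, or finished, and initially all are unvisited. Read from bottom to top, the stack will always be a directed path. On her turn, Maker repeatedly applies the first applicable rule below, until she has directed an edge or all vertices are finished. Here $v$ denotes the top of the stack.
\begin{enumerate}
\item If the stack is empty, she pushes an unvisited vertex.
\item If a free edge joins $v$ to a vertex $u$ at least $k-1$ places below it on the stack, she directs $v\to u$. This creates a directed cycle of length at least $k$.
\item If $v\to u$ for some unvisited $u$, she pushes $u$.
\item If a free edge joins $v$ to some unvisited $u$, she directs $v\to u$ and pushes $u$.
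\item Otherwise she removes $v$ from the stack and declares it finished.
\end{enumerate}

\paragraph{Proof of Theorem~\ref{thm:long}.}
Suppose that Rule~2 is never used, and consider the moment when all vertices are finished. (If the game ends earlier, we complete the search in the final orientation, which requires no further moves.) In every round so far Maker pushed a new vertex by Rule~4, and the first vertex was pushed by Rule~1. Hence at most $n-1$ rounds have been played, and at most $(b+1)(n-1)$ edges are directed.

Let $xy$ be an edge that is still free, where $x$ was finished before $y$. When $x$ was finished, $y$ was not unvisited, since Rule~4 did not apply. So $y$ was on the stack, say $i$ places below $x$. We have $i\ge2$ because $xy$ is free, and $i\le k-2$ because Rule~2 did not apply. For a given $i$, the vertex $x$ determines $y$, and $x$ is not among the first $i$ vertices to be pushed. At most $n-i$ free edges therefore correspond to $i$. It follows that
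$$e(G)\le(b+1)(n-1)+\sum_{i=2}^{k-2}(n-i)=b(n-1)+\sum_{i=1}^{k-2}(n-i),$$
contrary to the assumption. \qed

\paragraph{Proof of Corollary~\ref{cor:all}.}
Let $k=\lfloor n+1-\sqrt{2bn}\rfloor$. Then $k\le n$, and we may assume that $k\ge3$. We have
$$\binom n2-\sum_{i=1}^{k-2}(n-i)=\binom{n-k+2}{2}>\frac{(n-k+1)^2}{2}\ge bn.$$
By Theorem~\ref{thm:long}, Maker can force a directed cycle of length at least $k$. Its vertices induce a strongly connected subtournament of the final tournament. By a theorem of Harary and Moser~\cite{HM}, a strongly connected tournament on $q\ge3$ vertices has directed cycles of all lengths $3,\ldots,q$. This proves the corollary. \qed

\end{document}
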